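\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title[Monomorphisms into noetherian spaces]
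{Zariski's main theorem and\\ monomorphisms into noetherian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a form of Zariski's main theorem in which nothing is assumed to be of
finite type. We deduce that every monomorphism from an algebraic space to a
locally noetherian algebraic space is representable by schemes, and is
quasi-affine if it is quasi-compact. This answers a question of de~Jong for
noetherian targets. The same conclusions hold for separated morphisms with flat
diagonal and for separated morphisms that become locally quasi-finite after
base change along themselves. As consequences we obtain effective fpqc descent
for these morphisms and the noetherian case of a second question of de~Jong, on
essentially \'etale algebras.
\end{abstract}

\maketitle

\section*{Introduction}

Monomorphisms of algebraic spaces arise whenever a subfunctor of a scheme is
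shown to be algebraic. Such a subfunctor is automatically separated and its
fibers are points, so one expects it to be a scheme. When the monomorphism is
locally of finite type, this follows from Zariski's main
theorem~\cite[Tag~0418]{stacks}. Many natural monomorphisms, beginning with
localizations, are not of finite type. De~Jong~\cite{dejong} asked whether
\emph{every} monomorphism of algebraic spaces is representable by schemes, and
the question is recorded in~\cite[Tag~0B89]{stacks}. We show that the answer is
affirmative when the target is locally noetherian. No hypothesis is placed on
the source.

Besides the case of finite type, two cases are treated
in~\cite[Tag~0B89]{stacks}. One is that of a zero-dimensional local target. The
other is that of \emph{flat} monomorphisms, which is due to Rydh and builds on
Raynaud's work on flat monomorphisms of schemes~\cite{raynaud}. All three cases
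follow from our version of Zariski's main theorem. Another representability
result without finiteness assumptions, for universally closed morphisms, is
proved in~\cite[\S8]{rydh}.

For rings and schemes, the subject goes back to Lazard~\cite{lazard} and
Ferrand~\cite{ferrand1,ferrand2}. Ferrand studied monomorphisms of noetherian
schemes, and morphisms with flat diagonal, by comparing completed local rings.
We use the same idea. In particular, we claim no novelty for the special case
of Proposition~\ref{P:complete} that concerns epimorphisms of rings. What is
added here is a weaker hypothesis on the diagonal, and the passage from local
rings to affine open subspaces of a space that is not known to be a scheme.

\subsection*{Zariski's main theorem}
We call a morphism \emph{integral at a point} if the induced homomorphism of
strict henselizations is integral. We call it \emph{potentially integral} if
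this can be arranged at each point by a flat base change.
In~\S\ref{S:integral} we prove, over an arbitrary base, that a separated and
potentially integral morphism is representable by schemes, and quasi-affine if
it is quasi-compact, cf.\ Theorem~\ref{T:ZMT}.

In the classical theorem, the part of the source that is finite over a
henselian base is open and closed. Here it need not be open. It is, however,
the image of a flat and integral morphism from an affine scheme. We show
in~\S\ref{S:affine} that such an image lies in the non-vanishing locus of a
global function, and that this locus can be chosen affine.

\subsection*{Representability of monomorphisms}
In~\S\ref{S:diagonal} we prove that, over a complete noetherian local ring,
finiteness of a morphism at a point can be detected after base change along the
morphism itself. This gives the main result, Theorem~\ref{T:main}. If $Y$ is
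locally noetherian, then the following morphisms $X\to Y$ are representable by
schemes, and quasi-affine when they are quasi-compact:
\begin{itemize}
\item monomorphisms;
\item separated morphisms with flat diagonal;
\item separated morphisms such that $X\times_Y X\to X$ is locally quasi-finite.
\end{itemize}
The statement on monomorphisms also holds over valuation rings, cf.\
Proposition~\ref{P:valuation}.

\subsection*{Applications}
The main theorem extends to monomorphisms of algebraic stacks and implies that
fpqc descent data on the morphisms above are effective. De~Jong~\cite{dejong}
also asked whether a local homomorphism $A\to B$ is essentially \'etale as soon
as the two maps $B\to B\otimes_A B$ are essentially \'etale and have equalizer
$A$. We prove this for noetherian $A$ in Theorem~\ref{T:dejong}.

\subsection*{The noetherian hypothesis}
We make no claim about representability of monomorphisms with arbitrary target.
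Our method cannot reach that case, because it yields quasi-affineness.
In~\S\ref{S:examples} we give a quasi-compact monomorphism, into the affine
line over a valuation ring, that is not quasi-affine. A second example shows
that no condition on the fibers can replace the condition on $X\times_Y X$.

\subsection*{Terminology and assumptions}
Algebraic spaces and stacks are as in~\cite{stacks}. Locally quasi-finite
morphisms are locally of finite type. If $\bar x$ is a geometric point of $X$,
then $\sO_{X,\bar x}$ is the strict henselization at $\bar x$. If $g$ is a
global function on $X$, then $X_g$ is the open subspace where $g$ is
invertible. A morphism is \emph{weakly \'etale} if it is flat and has flat
diagonal. An algebra is \emph{essentially \'etale} if it is a localization of
an \'etale algebra.

A morphism $X\to Y$ is \emph{ind-quasi-affine} if, for every affine scheme $T$
over $Y$, every quasi-compact open subspace of $X\times_Y T$ is a quasi-affine
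scheme. Such a morphism is representable by schemes, and it is quasi-affine if
it is quasi-compact.

\section{Criteria for affineness}\label{S:affine}

This section contains two lemmas. The first produces affine open subspaces of
the form $X_g$, and the second descends them along flat morphisms. We begin by
recalling the results on which they rest.

\begin{proposition}[{\cite{rydh}, \cite[Tags~0829, 07SE, 07VT]{stacks}}]
\label{P:recall}
Let $X$ be a quasi-compact and quasi-separated algebraic space.
\begin{enumerate}
\item Every quasi-coherent $\sO_X$-module is the filtered union of its
quasi-coherent submodules of finite type.
\item Suppose that $X$ is the limit of a filtered inverse system of
quasi-compact and quasi-separated algebraic spaces $X_\lambda$ with affine
transition maps. If $X$ is affine, then some $X_\lambda$ is affine.
\item If there is a surjective integral morphism $T\to X$ with $T$ affine, then
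$X$ is affine.
\end{enumerate}
\end{proposition}

We also use that, for $X$ quasi-compact and quasi-separated, the ring
$\Gamma(X,\sO_X)$ commutes with flat base change. In particular
$\Gamma(X_g,\sO_X)=\Gamma(X,\sO_X)_g$. It follows that $X$ is a quasi-affine
scheme if it is covered by affine open subspaces of the form $X_g$.

\begin{lemma}\label{L:function}
Let $X$ be a quasi-compact and quasi-separated algebraic space and let
$t\colon T\to X$ be a flat and integral morphism with $T$ affine. Then there is
a function $g\in\Gamma(X,\sO_X)$ such that $t^*g=1$ and $X_g$ is affine.
\end{lemma}
\begin{proof}
Let $\sI$ be the kernel of $\sO_X\to t_*\sO_T$ and let $Z$ be the closed
subspace defined by $\sI$. The morphism $T\to Z$ is integral, and it is
surjective since $\sO_Z\to t_*\sO_T$ is injective. Thus $Z$ is affine by
Proposition~\ref{P:recall}~(iii). If $\bar u$ is a geometric point of $T$ with
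image $\bar z$, then $\sO_{X,\bar z}\to\sO_{T,\bar u}$ is flat and local, hence
injective. The stalks of $\sI$ at the points of $Z$ are therefore zero.

By Proposition~\ref{P:recall}~(i), the space $Z$ is the limit of the closed
subspaces defined by the quasi-coherent ideals $\sJ\subseteq\sI$ of finite
type. By~(ii) we can choose $\sJ$ such that the corresponding closed subspace
$W$ is affine.

Let $\sK\subseteq\sO_X$ be the annihilator of $\sJ$. As $\sJ$ is of finite
type, $\sK$ is quasi-coherent and its stalks are the annihilators of the stalks
of $\sJ$. The stalks of $\sJ$ vanish along $Z$, so $\sK\to\sO_Z$ is surjective.
Both sheaves are killed by $\sJ$ and are thus quasi-coherent modules on the
affine scheme $W$. Consequently there is a section $g\in\Gamma(X,\sK)$ with
$g|_Z=1$. Since $g\sJ=0$, the ideal $\sJ$ vanishes on $X_g$. Hence $X_g=W_g$,
which is affine.
\end{proof}

\begin{lemma}\label{L:descend}
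Let $X$ be a quasi-compact and quasi-separated algebraic space over a ring $A$.
Let $A\to A'$ be flat, let $X'=X\otimes_A A'$ and let $x'\in|X'|$ be a point
with image $x\in|X|$. Suppose that there is $g\in\Gamma(X',\sO_{X'})$ such that
$X'_g$ is affine and contains $x'$. Then there is $h\in\Gamma(X,\sO_X)$ such
that $X_h$ is affine and contains $x$.
\end{lemma}
\begin{proof}
Let $R=\Gamma(X,\sO_X)$ and $R'=R\otimes_A A'=\Gamma(X',\sO_{X'})$. The
canonical morphism $j'\colon X'\to\Spec R'$ is the base change of
$j\colon X\to\Spec R$. Put $\fp=j(x)$ and $\fp'=j'(x')$. By hypothesis $j'$ is
an isomorphism over $\Spec R'_g$, and hence over $\Spec R'_{\fp'}$.

The homomorphism $R_\fp\to R'_{\fp'}$ is faithfully flat, and being an
isomorphism is fpqc-local on the target. Thus $j$ is an isomorphism over
$\Spec R_\fp$. In particular
\[
X\otimes_R R_\fp=\varprojlim_{h\in R\smallsetminus\fp}X_h
\]
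is affine, and we conclude by Proposition~\ref{P:recall}~(ii).
\end{proof}

\section{Potentially integral morphisms}\label{S:integral}

We now introduce potentially integral morphisms and prove Zariski's main
theorem for them. No noetherian hypothesis is made in this section.

\begin{definition}
Let $f\colon X\to Y$ be a morphism of algebraic spaces. Let $\bar x$ be a
geometric point over $x\in|X|$ and let $\bar y$ be its image. We say that $f$
is \emph{integral at $x$} (resp.\ \emph{finite at $x$}) if
$\sO_{Y,\bar y}\to\sO_{X,\bar x}$ is integral (resp.\ finite).

We say that $f$ is \emph{potentially integral} if for every $x\in|X|$ there are
a flat morphism $Y'\to Y$ and a point $x'$ of $X\times_Y Y'$ over $x$ at which
$X\times_Y Y'\to Y'$ is integral.
\end{definition}

\begin{remark}\label{R:examples}
A locally quasi-finite morphism is finite at every
point~\cite[Thm.~18.5.11]{egaIV}. So is a weakly \'etale morphism, as it
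induces isomorphisms of strict henselizations by Olivier's
theorem~\cite[Tag~092Z]{stacks}. Flat monomorphisms are weakly \'etale.
\end{remark}

\begin{lemma}\label{L:basechange}
Let $f\colon X\to Y$ and $Y'\to Y$ be morphisms of algebraic spaces and let
$f'\colon X'\to Y'$ be the base change of $f$. Let $\bar x'$ be a geometric
point of $X'$ with images $\bar x$, $\bar y'$ and $\bar y$.
\begin{enumerate}
\item The ring $\sO_{X',\bar x'}$ is the strict henselization of
$P=\sO_{X,\bar x}\otimes_{\sO_{Y,\bar y}}\sO_{Y',\bar y'}$ at the prime
determined by $\bar x'$.
\item If $f$ is finite (resp.\ integral) at $x$, then so is $f'$ at $x'$.
\item If $f$ is potentially integral, then so is $f'$. The converse holds if
$Y'\to Y$ is flat and surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
The scheme $\Spec P$ is a filtered limit of affine \'etale neighborhoods of
$\bar x'$ in $X'$. This gives~(i).

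The prime in~(i) lies over the maximal ideal of $\sO_{Y',\bar y'}$. If $P$ is
finite over this strictly henselian ring, then $P$ is a finite product of
strictly henselian local rings and $\sO_{X',\bar x'}$ is one of the factors. If
$P$ is integral, then it is the filtered union of its finite subalgebras and
$\sO_{X',\bar x'}$ is the direct limit of the corresponding factors. This
proves~(ii).

For~(iii), let $x'\in|X'|$ have image $x$. Choose a flat morphism $Y_1\to Y$
and a point $x_1$ over $x$ at which $X\times_Y Y_1\to Y_1$ is integral. The
morphism $Y'\times_Y Y_1\to Y'$ is flat, and $X\times_Y Y'\times_Y Y_1$ has a
point over both $x'$ and $x_1$. Now apply~(ii) at that point. The converse
holds because a composition of flat morphisms is flat.
\end{proof}

\begin{theorem}[Zariski's main theorem]\label{T:ZMT}
A separated and potentially integral morphism of algebraic spaces
$f\colon X\to Y$ is ind-quasi-affine.
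\end{theorem}
\begin{proof}
The hypotheses are preserved by base change, by
Lemma~\ref{L:basechange}~(iii), and by passage to open subspaces of $X$. We may
thus assume that $Y=\Spec A$ is affine and that $X$ is quasi-compact. Given
$x\in|X|$, it is then enough to find $h\in\Gamma(X,\sO_X)$ such that $X_h$ is
an affine neighborhood of $x$.

Choose a flat morphism $Y'\to Y$ and a point $x'$ of $X'=X\times_Y Y'$ over $x$
at which $X'\to Y'$ is integral. We may replace $Y'$ with the spectrum of
$A'=\sO_{Y',\bar y'}$, as this does not change $\sO_{X',\bar x'}$. Then
$T=\Spec\sO_{X',\bar x'}$ is integral over $Y'$.

The canonical morphism $t\colon T\to X'$ is flat and factors as
\[
T\longrightarrow T\times_{Y'}X'\longrightarrow X'.
\]
The first arrow is a closed immersion since $X'\to Y'$ is separated. The second
is a base change of $T\to Y'$. Hence $t$ is integral. By
Lemma~\ref{L:function} there is a function $g$ on $X'$ such that $X'_g$ is
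affine and contains $x'$. Lemma~\ref{L:descend} now provides $h$.
\end{proof}

Over a valuation ring, integrality at a point can be read off from the residue
fields. The following observation will be needed both here and in the next
section.

\begin{lemma}\label{L:algebraic}
Let $\kappa/k$ be a field extension. Suppose that the local ring of
$\kappa\otimes_k\kappa$ at the kernel of the multiplication map has dimension
zero. Then $\kappa/k$ is algebraic.
\end{lemma}
\begin{proof}
If $u\in\kappa$ is transcendental over $k$, then $\kappa\otimes_k\kappa$ is
flat over the domain $k[u]\otimes_k\kappa$. Thus $u\otimes1-1\otimes u$ is a
non-zero divisor in the maximal ideal of the local ring. This is impossible in
dimension zero.
\end{proof}

\begin{proposition}\label{P:valuation}
Let $Y$ be a scheme such that the local rings of $Y_\red$ are valuation rings,
possibly fields. Let $f\colon X\to Y$ be a morphism of algebraic spaces and let
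$U\to X$ be an \'etale presentation.
\begin{enumerate}
\item If the residue field extensions of $U\to Y$ are algebraic, then $f$ is
integral at every point.
\item If $f$ is a monomorphism, then $f$ is ind-quasi-affine.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $A=\sO_{Y,\bar y}$ and $B=\sO_{X,\bar x}$. The residue field extensions
of $A\to B$ are algebraic. The strict henselization of a valuation ring is a
valuation ring, so $A/\fp$ is a henselian valuation ring for every prime $\fp$.

Suppose that $b\in B$ is not integral over $A$. The values at $b$ of the monic
polynomials over $A$ then form a multiplicative set not containing zero. Choose
a prime $\fq$ of $B$ disjoint from this set, and let $\fp$ be its inverse image
in $A$. The image of $b$ in $B/\fq$ is not integral over $A/\fp$.

Let $W$ be a valuation ring of $\kappa(\fq)$ dominating $B/\fq$. It dominates
$A/\fp$ and therefore extends this valuation ring. As $A/\fp$ is henselian and
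$\kappa(\fq)/\kappa(\fp)$ is algebraic, $W$ is the only such extension. Hence
$W$ is the integral closure of $A/\fp$ in $\kappa(\fq)$, a contradiction.

(ii) Let $u\in U$ have image $y\in Y$. As $U\times_Y U=U\times_X U$ is \'etale
over $U$, the local rings of $U\times_Y\Spec\kappa(u)$ are fields. The local
rings of $\kappa(u)\otimes_{\kappa(y)}\kappa(u)$ are quotients of these, so
$\kappa(u)/\kappa(y)$ is algebraic by Lemma~\ref{L:algebraic}. Since $f$ is
separated, we conclude by~(i) and Theorem~\ref{T:ZMT}.
\end{proof}

\section{Finiteness along the diagonal}\label{S:diagonal}

In this section we show that, over a noetherian base, a finiteness condition on
$X\times_Y X\to X$ forces $X\to Y$ to be potentially integral.

\begin{definition}
A morphism of algebraic spaces $f\colon X\to Y$ is \emph{diagonally finite} if
the second projection $X\times_Y X\to X$ is finite at $\Delta_f(x)$ for every
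$x\in|X|$.
\end{definition}

\begin{remark}\label{R:diagonal}
This property is stable under base change by Lemma~\ref{L:basechange}~(ii). It
holds in the following cases.
\begin{enumerate}
\item The projection $X\times_Y X\to X$ is locally quasi-finite, cf.\
Remark~\ref{R:examples}.
\item The diagonal $\Delta_f$ is flat, e.g., $f$ is a monomorphism.
\end{enumerate}
In case~(ii), consider the homomorphisms
\[
\sO_{X,\bar x}\longrightarrow\sO_{X\times_Y X,\Delta_f(\bar x)}
\longrightarrow\sO_{X,\bar x}
\]
induced by the projection and the diagonal. Their composite is the identity.
The second is flat and local, hence injective. Thus both are isomorphisms.
\end{remark}

The next lemma is the noetherian case of a result of Gruson,
cf.~\cite[Part~II, \S1]{rg}. We include the short proof.

\begin{lemma}\label{L:gruson}
Let $A_0\to A_1$ be a finite and injective homomorphism of noetherian rings and
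let $M$ be an $A_0$-module. If $M\otimes_{A_0}A_1$ is finitely generated, then
so is $M$.
\end{lemma}
\begin{proof}
There is a finitely generated submodule $M_0\subseteq M$ such that $Q=M/M_0$
satisfies $Q\otimes_{A_0}A_1=0$. Suppose that $Q\neq0$, and let $\fp$ be
maximal among the ideals of $A_0$ with $\fp Q\neq Q$. If $\fa$ and $\fb$
strictly contain $\fp$, then $\fa\fb Q=Q$. Hence $\fp$ is prime.

The finite $A_0/\fp$-module $A_1/\fp A_1$ has positive rank, because $A_1$ has
a prime over $\fp$. It therefore admits a non-zero linear map to $A_0/\fp$. The
image of this map is $\fa/\fp$ for an ideal $\fa\supsetneq\fp$. As $\fa/\fp$ is
a quotient of $A_1$, we have $Q\otimes_{A_0}\fa/\fp=0$, and so $\fa Q=\fp Q$.
But $\fa Q=Q$ by the maximality of $\fp$, a contradiction.
\end{proof}

\begin{proposition}\label{P:complete}
Let $(A,\fm)$ be a complete noetherian local ring with algebraically closed
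residue field $k$. Let $A\to B$ be a local homomorphism, where $B$ is a
strictly henselian local ring with residue field $\kappa$. Let $C$ be the
henselization of $B\otimes_A B$ at the kernel of $B\otimes_A B\to\kappa$,
regarded as a $B$-algebra through the second factor.
\begin{enumerate}
\item If $C$ is finite over $B$, then $B$ is finite over $A$.
\item If $B\to C$ is an isomorphism, then $A\to B$ is surjective.
\end{enumerate}
\end{proposition}

Note that $B$ is not assumed to be noetherian or $\fm$-adically separated.

\begin{proof}
Assume that $C$ is finite over $B$. We will use twice that henselization
commutes with passage to quotient rings.

\emph{Step 1: The algebra $\bar B=B/\fm B$ is finite over $k$, and $\kappa=k$.}
Let $D$ be the localization of $\bar B\otimes_k\kappa$ at the kernel of the
map to $\kappa$. Its henselization is $C\otimes_B\kappa$, which is finite over
$\kappa$. A local ring embeds in its henselization, so $D$ is finite over
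$\kappa$. The homomorphism $\bar B\to D$ is flat and local, hence faithfully
flat, and therefore $\bar B$ is artinian.

The local ring of $\kappa\otimes_k\kappa$ considered in
Lemma~\ref{L:algebraic} is a quotient of $D$. Thus $\kappa/k$ is algebraic,
that is, $\kappa=k$. It follows that $\bar B$ is finite over $k$.

\emph{Step 2: Let $N=\bigcap_n\fm^nB$. Then $B/N$ is finite over $A$.}
Choose elements $b_1,\dots,b_r\in B$ whose images span $\bar B$. Then
\[
\fm^nB=\textstyle\sum_i\fm^nb_i+\fm^{n+1}B\qquad\text{for all }n\geq0.
\]
As $A$ is complete, successive approximation shows that for every $b\in B$
there are $a_1,\dots,a_r\in A$ such that $b-\sum_i a_ib_i\in N$.

\emph{Step 3: The algebra $P=B\otimes_A(B/N)$ is finite over $A$.}
By Step~2 it is finite over $B$ through the first factor. Its reduction modulo
the maximal ideal of $B$ is $k\otimes_A(B/N)=\bar B$, which is local. Hence $P$
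is a henselian local ring.

On the other hand, $P$ is the quotient of $B\otimes_A B$ by the ideal generated
by $1\otimes N$, and this ideal lies in the kernel of $B\otimes_A B\to\kappa$.
The henselization of $P$ is therefore $C/NC$. Thus $P=C/NC$, which is finite
over $B/N$ and hence over $A$.

\emph{Step 4: Conclusion.}
Let $J\subseteq\fm$ be the kernel of $A\to B/N$, so that $JB\subseteq N$. We
have $P=(B/JB)\otimes_{A/J}(B/N)$. By Step~3 and Lemma~\ref{L:gruson}, applied
to $A/J\to B/N$, the $A$-module $B/JB$ is finite. The module $JB/J^2B$ is a
quotient of $J\otimes_A(B/JB)$, so $B/J^2B$ is finite over $A$ as well.

By Krull's intersection theorem, $B/J^2B$ is $\fm$-adically separated. This
gives
\[
JB\subseteq N\subseteq J^2B.
\]
The ideal $JB$ is finitely generated and is contained in the maximal ideal of
$B$. Nakayama's lemma shows that $JB=0$. Hence $B=B/JB$ is finite over $A$,
which proves~(i).

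If $B\to C$ is an isomorphism, then $D=\kappa=k$ in Step~1. Thus $\bar B=k$,
and (ii) follows from~(i) and Nakayama's lemma.
\end{proof}

\begin{corollary}\label{C:potential}
Let $f\colon X\to Y$ be a diagonally finite morphism of algebraic spaces and
suppose that the rings $\sO_{Y,\bar y}$ are noetherian. Then $f$ is potentially
integral and the rings $\sO_{X,\bar x}$ are noetherian.
\end{corollary}
\begin{proof}
Let $x\in|X|$ have image $y$. By~\cite[Ch.~0, Prop.~10.3.1]{egaIII}, followed
by completion, there is a flat local homomorphism from $\sO_{Y,\bar y}$ to a
complete noetherian local ring $A$ with algebraically closed residue field. Put
$Y'=\Spec A$ and $X'=X\times_Y Y'$. Choose a point $x'\in|X'|$ over $x$ and
over the closed point of $Y'$, and let $B=\sO_{X',\bar x'}$.

By Lemma~\ref{L:basechange}~(i), the strict henselization of
$X'\times_{Y'}X'$ at the diagonal point over $\bar x'$ is the ring $C$ of
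Proposition~\ref{P:complete}. It is finite over $B$ since $X'\to Y'$ is
diagonally finite. Hence $B$ is finite over $A$, that is, $X'\to Y'$ is finite
at $x'$. Finally, $\sO_{X,\bar x}$ is noetherian because it admits a faithfully
flat homomorphism to the noetherian ring $B$.
\end{proof}

\section{Representability of monomorphisms}\label{S:main}

We can now prove the main theorem and derive its consequences.

\begin{theorem}\label{T:main}
Let $f\colon X\to Y$ be a morphism of algebraic spaces with $Y$ locally
noetherian. If $f$ is separated and diagonally finite, then $f$ is
ind-quasi-affine. In particular, $f$ is representable by schemes, and
quasi-affine if it is quasi-compact, in each of the following cases.
\begin{enumerate}
\item $f$ is a monomorphism.
\item $f$ is separated and has flat diagonal.
\item $f$ is separated and $X\times_Y X\to X$ is locally quasi-finite.
\end{enumerate}
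\end{theorem}
\begin{proof}
The first assertion follows from Corollary~\ref{C:potential} and
Theorem~\ref{T:ZMT}. The morphisms in (i)--(iii) are separated, and they are
diagonally finite by Remark~\ref{R:diagonal}.
\end{proof}

\begin{corollary}
An algebraic space that is a subfunctor of a locally noetherian scheme is a
scheme, and its local rings are noetherian.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{T:main}~(i) with Corollary~\ref{C:potential}.
\end{proof}

\begin{corollary}
Let $\mathcal X\to\mathcal Y$ be a monomorphism of algebraic stacks with
$\mathcal Y$ locally noetherian. Then it is representable by schemes, and
quasi-affine if it is quasi-compact.
\end{corollary}
\begin{proof}
A monomorphism of algebraic stacks is representable by algebraic spaces. Let
$Y_1\to\mathcal Y$ be a smooth presentation. The base change to $Y_1$ is
potentially integral by Corollary~\ref{C:potential}. Let $T$ be a scheme over
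$\mathcal Y$. By Lemma~\ref{L:basechange}~(iii), the base change to
$T\times_{\mathcal Y}Y_1$ is potentially integral, and hence so is the base
change to $T$. Now apply Theorem~\ref{T:ZMT}.
\end{proof}

\begin{corollary}
Let $Y'\to Y$ be a faithfully flat and quasi-compact morphism of locally
noetherian schemes. Let $X'$ be an algebraic space that is separated and
diagonally finite over $Y'$. Then every descent datum on $X'$ relative to
$Y'\to Y$ is effective, and $X'$ descends to a \emph{scheme} over $Y$.
\end{corollary}
\begin{proof}
By Theorem~\ref{T:main}, the morphism $X'\to Y'$ is an ind-quasi-affine
morphism of schemes. By a theorem of Gabber, fpqc descent is effective for such
morphisms~\cite[Tag~0APK]{stacks}.
\end{proof}

The following theorem answers the second question in~\cite{dejong} for
noetherian rings.

\begin{theorem}\label{T:dejong}
Let $A\to B$ be a local homomorphism of local rings with $A$ noetherian.
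Suppose that $A$ is the equalizer of the two maps $B\to B\otimes_A B$. If these
maps are weakly \'etale (resp.\ essentially \'etale), then so is $A\to B$.
\end{theorem}
\begin{proof}
Assume first that the two maps are weakly \'etale. A section of a morphism is a
base change of its diagonal, so the multiplication $B\otimes_A B\to B$ is flat.
It remains to show that $B$ is flat over $A$.

Choose a flat local homomorphism from $A$ to a complete noetherian local ring
$A'$ with algebraically closed residue field. Put $B'=B\otimes_A A'$ and
$U=\Spec B'$. The projections $p_1,p_2\colon U\times_{A'}U\to U$ are flat, and
$A'$ is the equalizer of the two maps $B'\to B'\otimes_{A'}B'$. Let $u\in U$
lie over the closed points of $\Spec B$ and $\Spec A'$. By
Remark~\ref{R:diagonal} and Proposition~\ref{P:complete}~(ii), the homomorphism
$A'\to\sO_{U,\bar u}$ is surjective. Hence $\sO_{U,u}=A'/J$ for an ideal $J$.

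The set $W=\{w\in U: J\sO_{U,w}=0\}$ is open, since $J$ is finitely generated.
It contains $u$ and is contained in $V(JB')$. As $p_1$ and $p_2$ are flat, both
$p_1^{-1}(W)$ and $p_2^{-1}(W)$ consist of the points in whose local ring $J$
vanishes. In particular these two sets are equal.

Let $w\in V(JB')$. Since $\sO_{U,u}=A'/J$, some generization $u'$ of $u$ has
the same image in $\Spec A'$ as $w$. There is then a point of $U\times_{A'}U$
over $w$ and $u'$. As $u'\in W$, we obtain $w\in W$. Thus $W=V(JB')$ is open
and closed.

The idempotent of $B'$ defining $W$ lies in the equalizer $A'$, which is local.
Hence $W=U$, so that $JB'=0$ and $J=0$. The ring $\sO_{U,u}=A'$ is thus flat
over $A$ and faithfully flat over $B$. Consequently $B$ is flat over $A$.

Assume now that the two maps are essentially \'etale. The kernel of
$B\otimes_A B\to B$ is then finitely generated. By flatness it is generated by
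an idempotent. It is also generated by finitely many elements
$b_i\otimes1-1\otimes b_i$. If $B_0\subseteq B$ is the $A$-subalgebra generated
by these $b_i$, then $B\otimes_{B_0}B=B$, that is, $B_0\to B$ is an
epimorphism.

By the first part and Olivier's theorem, we may identify the strict
henselizations $A^{\sh}$ and $B^{\sh}$. The homomorphism $B_0\to A^{\sh}$
factors through an \'etale $A$-algebra $E$. Let $D$ be the localization of $E$
at the inverse image of the maximal ideal of $A^{\sh}$, so that $D\to A^{\sh}$
is faithfully flat. The two maps $B\to A^{\sh}\otimes_D A^{\sh}$ agree on $B_0$
and are therefore equal. Hence $B\subseteq D$. Moreover, $B\to D$ is faithfully
flat because $A^{\sh}$ is faithfully flat over both rings.

The kernel of $D\otimes_A D\to D\otimes_B D=D\otimes_{B_0}D$ is generated by an
idempotent. After inverting one element of $E$ that is a unit in $D$, the same
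holds for the kernel of $E\otimes_A E\to E\otimes_{B_0}E$. Then
$\Spec(E\otimes_{B_0}E)$ is an open and closed equivalence relation on
$\Spec E$ over $A$. Its quotient $Q$ is separated and \'etale over $A$, hence a
scheme by Theorem~\ref{T:ZMT}.

Let $q\in Q$ be the image of the closed point of $\Spec D$. The homomorphism
$\sO_{Q,q}\to D$ is faithfully flat and $D\otimes_{\sO_{Q,q}}D=D\otimes_B D$.
Thus both $\sO_{Q,q}$ and $B$ are the equalizer of the two maps
$D\to D\otimes_B D$. It follows that $B=\sO_{Q,q}$ is essentially \'etale
over~$A$.
\end{proof}

\section{Examples}\label{S:examples}

The first example shows that the quasi-affineness in Theorem~\ref{T:main} and
Proposition~\ref{P:valuation} fails already for the affine line over a
valuation ring.

\begin{example}\label{E:valuation}
Let $V$ be a non-discrete valuation ring of rank one, with maximal ideal $\fm$,
residue field $k$ and fraction field $K$. Put
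\[
A=V[x]\quad\text{and}\quad B=V[x]+\fm V[x,x^{-1}].
\]
Every $c\in\fm$ is a product $c_1c_2$ of two elements of $\fm$. In
$B\otimes_A B$ we therefore have, for $n\geq0$,
\[
cx^{-n}\otimes1=c_1x^{-n}\otimes x^n(c_2x^{-n})
=c_1\otimes c_2x^{-n}=1\otimes cx^{-n}.
\]
Thus $A\to B$ is an epimorphism. As $B\otimes_V K=K[x,x^{-1}]$, we can glue
$U_1=\Spec B$ and $U_2=\Spec K[x]$ along $\Spec K[x,x^{-1}]$. This gives a
quasi-compact scheme $X$ over $Y=\A^1_V$. Since $U_i\times_Y U_j=U_i\cap U_j$
for all $i$ and $j$, the morphism $X\to Y$ is a monomorphism.

We have $\Gamma(X,\sO_X)=B\cap K[x]=A$. If $X$ were quasi-affine, then $X\to Y$
would be an open immersion and the image of $U_1$ would be open. This image
contains the point $(\fm,x)$, because $B$ surjects onto $k[x]$. It does not
contain the generization $(x)$, because $x$ is invertible in $B\otimes_V K$.
Hence $X$ is not quasi-affine.
\end{example}

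Over a noetherian base, it is not enough that the fibers be points, nor that
$X\times_Y X\to X$ be \emph{integral} along the diagonal.

\begin{example}
Let $k$ be a field, let $A=k[x,y]$ and let $B=k[x]+yk[x,x^{-1},y]$. Then
$B_x=A_x$ and $B/xB=k$. Glue $\Spec B$ and $\A^2_k\smallsetminus\{0\}$ along
$\Spec A_x$ to obtain a quasi-compact scheme $X$ over $Y=\A^2_k$.

The fiber of $X$ over each point $z\in Y$ is $\Spec\kappa(z)$. The diagonal of
$X\to Y$ is therefore a surjective immersion, hence a closed immersion defined
by a nil ideal. It follows that $X\to Y$ is separated and that
$X\times_Y X\to X$ is integral at every point. On the other hand
$\Gamma(X,\sO_X)=A$, and the image of $\Spec B$ in $Y$ is
$\Spec A_x\cup\{0\}$, which is not open. Thus $X$ is not quasi-affine.
\end{example}

Example~\ref{E:valuation} depends on the equality $\fm=\fm^2$. This suggests
the following question.

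\begin{question}
Let $V$ be a valuation ring without non-zero idempotent prime ideals. Is every
quasi-compact monomorphism into a $V$-scheme of finite type quasi-affine?
\end{question}

\begin{thebibliography}{EGA\,III}

\bibitem[dJ]{dejong}
A.~J. de~Jong, \emph{Monomorphisms of algebraic spaces}, Stacks Project Blog,
\texttt{www.math.columbia.edu/\textasciitilde dejong/wordpress/?p=1637}.

\bibitem[EGA\,III]{egaIII}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique. III}, Publ.
Math. IH\'ES \textbf{11} (1961), \textbf{17} (1963).

\bibitem[EGA\,IV]{egaIV}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique. IV}, Publ.
Math. IH\'ES \textbf{20}, \textbf{24}, \textbf{28}, \textbf{32} (1964--67).

\bibitem[Fer68]{ferrand1}
D.~Ferrand, \emph{Monomorphismes de sch\'emas noeth\'eriens}, S\'eminaire
Samuel, Alg\`ebre commutative \textbf{2} (1967--68), Exp.~7, 1--25.

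\bibitem[Fer72]{ferrand2}
D.~Ferrand, \emph{Monomorphismes et morphismes absolument plats}, Bull. Soc.
Math. France \textbf{100} (1972), 97--128.

\bibitem[Laz69]{lazard}
D.~Lazard, \emph{Autour de la platitude}, Bull. Soc. Math. France \textbf{97}
(1969), 81--128.

\bibitem[Ray68]{raynaud}
M.~Raynaud, \emph{Un crit\`ere d'effectivit\'e de descente}, S\'eminaire
Samuel, Alg\`ebre commutative \textbf{2} (1967--68), Exp.~5.

\bibitem[RG71]{rg}
M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e},
Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[Ryd15]{rydh}
D.~Rydh, \emph{Noetherian approximation of algebraic spaces and stacks},
J.~Algebra \textbf{422} (2015), 105--147.

\bibitem[SP]{stacks}
The Stacks Project Authors, \emph{The Stacks project},
\texttt{stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
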